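\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Infinite sumsets in the primes at the parity barrier}}
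\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for some $\ell\leq5$ there is an infinite sequence $b_1<b_2<\cdots$ such that $b_i+b_j+1$ is prime whenever $i<j$ and $j-i\equiv1\pmod\ell$. The case $\ell=2$ amounts to the conjecture that the primes contain a sum of two infinite sets. We obtain $\ell\leq3$ from the Elliott--Halberstam conjecture, and $\ell=2$ from a strengthened distribution hypothesis that involves only one prime at a time.
\end{abstract}

\section{Introduction}

Two conjectures of Erd\H{o}s are now theorems: a set of positive upper Banach density contains a sum of two infinite sets~\cite{MRR}, and one of its shifts contains all sums of two distinct elements of a single infinite set~\cite{KMRR-BBt}. The analogous problem for the primes is open.

\begin{conjecture}[see {\cite{MRR}, \cite[Section~4]{KMRR-survey} and \cite{TZ}}]\label{conj}
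There are infinite sets $B,C\subset\N$ such that $b+c$ is prime for all $b\in B$ and $c\in C$.
\end{conjecture}

Granville~\cite{Granville} deduced this from the Hardy--Littlewood prime tuples conjecture, and arbitrarily large finite sets $B,C$ are provided by work of Balog~\cite{Balog} and of Green and Tao~\cite{GT}. The theory for dense sets has advanced a long way~\cite{AJS,KMRR-FS,LS}, and sumsets whose summands are primes are studied in~\cite{HR}. However, that theory cannot simply be transferred to the primes, since deleting a subset of relative density zero makes their gaps tend to infinity. The closest unconditional result is due to Tao and Ziegler~\cite{TZ}, who found increasing sequences $(b_i)$ and $(c_j)$ such that $b_i+c_j$ is prime whenever $i<j$.

In the theorem of Tao and Ziegler the smaller summand always comes from the first sequence. Conjecture~\ref{conj} asks that each sequence also supply the smaller summand to the other. We measure progress towards this as follows. An \emph{$\ell$-cyclic sequence} in a graph on $\N$ is an infinite sequence $b_1<b_2<\cdots$ such that
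\[
b_i\text{ is adjacent to }b_j\quad\text{whenever}\quad i<j\text{ and }j-i\equiv1\pmod\ell.
\]
The \emph{prime graph} joins distinct $b,c\in\N$ when $b+c+1$ is prime. An $\ell$-cyclic sequence in this graph consists of $\ell$ infinite sets arranged in a cycle, each related to the next as in~\cite{TZ}. If $\ell=2$, then $B=\{b_i+1:i\text{ odd}\}$ and $C=\{b_j:j\text{ even}\}$ satisfy Conjecture~\ref{conj}.

Our main theorem produces cyclic sequences with small $\ell$. Its conditional parts require some notation from sieve theory. For $0<\vartheta<1$, let $\EH[\vartheta]$ be the statement that for every $A>0$
\[
\sum_{q\leq x^\vartheta}\max_{(a,q)=1}\Biggl|\sum_{\substack{x\leq n\leq2x\\ n\equiv a\ (q)}}\Lambda(n)-\frac1{\varphi(q)}\sum_{\substack{x\leq n\leq 2x\\(n,q)=1}}\Lambda(n)\Biggr|\ll_A\frac{x}{(\log x)^A}.
\]
This holds for $\vartheta<1/2$ by the Bombieri--Vinogradov theorem, and the Elliott--Halberstam conjecture asserts it for all $\vartheta<1$. As $x\to\infty$, put
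\[
W=\prod_{p\leq\log\log\log x}p\qquad\text{and}\qquad\beta=\frac{\varphi(W)}{W}\log x.
\]
Fix $k\geq2$ and distinct $h_1,\dots,h_k\in\N$, and let $r=r(x)$ be such that every $r+h_i$ is coprime to $W$. We write $\sum'$ for a sum over the integers $n\in[x,2x]$ with $n\equiv r\pmod W$. For a smooth compactly supported function $u\colon[0,\infty)\to\R$, let $S(u)$ be the supremum of its support and set
\[
\lambda_u(n)=\sum_{d\mid n}\mu(d)\,u\Bigl(\frac{\log d}{\log x}\Bigr).
\]
Let $\theta(n)$ equal $\log n$ if $n$ is prime and $0$ otherwise. Given fixed functions $u_i,v_i$ of this kind, put $s_i=S(u_i)+S(v_i)$. By~\cite[Theorem~3.5]{Polymath}, the formula
\begin{equation}\label{eq:prime-sum}
{\sum}'\,\theta(n+h_1)\prod_{i=2}^k\lambda_{u_i}(n+h_i)\lambda_{v_i}(n+h_i)
=\Bigl(\prod_{i=2}^k\int_0^\infty u_i'v_i'+o(1)\Bigr)\frac{x\log x}{W\beta^k}
\end{equation}
holds whenever $\EH[\vartheta]$ holds and $s_2+\dots+s_k<\vartheta$. Thus the Elliott--Halberstam conjecture gives~\eqref{eq:prime-sum} when $s_2<1$ and $s_3+\dots+s_k<1-s_2$. We consider the assumption that the last threshold does not shrink to zero as $s_2\to1$.

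\begin{hypothesis}\label{hyp}
There is $\epsilon_0>0$ such that~\eqref{eq:prime-sum} holds, for all choices of the data above, whenever $s_2<1$ and $s_3+\dots+s_k<\epsilon_0$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For some $\ell\leq5$ there is an infinite sequence $b_1<b_2<\cdots$ of natural numbers such that $b_i+b_j+1$ is prime whenever $i<j$ and $j-i\equiv1\pmod\ell$.
\item If $\EH[\vartheta]$ holds for some $\vartheta>3-\sqrt5=0.763\ldots$, then one can take $\ell\leq3$.
\item If Hypothesis~\ref{hyp} holds, then one can take $\ell=2$. In particular, the primes then contain $B+C$ for some infinite sets $B,C\subset\N$.
\end{enumerate}
\end{theorem}

We stress that this falls short of an unconditional proof of Conjecture~\ref{conj}. Hypothesis~\ref{hyp} is formulated here for the purpose, and we do not know how to derive it from the Elliott--Halberstam conjecture. It differs in kind from the prime tuples conjecture used in~\cite{Granville}, because it only concerns the correlation of a single prime with truncated divisor sums. Heuristically, as in~\cite[Section~8]{Polymath}, such sums are unaffected by inserting the non-negative factor $1-(-1)^{\Omega(n+h_1)+\Omega(n+h_2)}$, which vanishes when $n+h_1$ and $n+h_2$ are both prime. So the parity obstruction should prevent Hypothesis~\ref{hyp} from yielding twin primes by sieve methods, and yet it yields infinite sumsets. This heuristic is not used in any proof.

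Theorem~\ref{thm:main} is deduced from a result about graphs in which the primes do not appear. Given a graph on $\N$, let $N(b)$ be the set of neighbors of $b$ that are larger than $b$.

\begin{definition}\label{def:tower}
Let $\kappa>1$. A \emph{tower with constant $\kappa$} is a sequence of non-empty finite sets $V_m\subset\N$ with $\max V_m<\min V_{m+1}$, together with positive numbers $\delta_m$ and $\kappa_m$, satisfying the following conditions. Here $\nu_n$ denotes the uniform probability measure on $V_n$.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $\lim_{n\to\infty}\nu_n(N(b))=\delta_m$ for all $b\in V_m$.
\item $\limsup_{n\to\infty}\nu_n(N(b)\cap N(b'))\leq\kappa_m\delta_m^2$ for all distinct $b,b'\in V_m$.
\item $|V_m|\delta_m\to\infty$ and $\limsup_{m\to\infty}\kappa_m\leq\kappa$.
\end{enumerate}
\end{definition}

The densities $\delta_m$ are allowed to tend to zero, and in the prime graph they do.

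\begin{theorem}\label{thm:graph}
Suppose that a graph on $\N$ has a tower with constant $\kappa$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $s,t\in\N$ satisfy $(1-1/\kappa)^s+(1-1/\kappa)^t<1$, then the graph contains an $\ell$-cyclic sequence for some $\ell\leq s+t$.
\item If $\kappa\leq2$, then the graph contains a $2$-cyclic sequence.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:reduction} we build towers in the prime graph and deduce Theorem~\ref{thm:main}. The three parts of that theorem correspond to the constants $4+\epsilon$, $2/\vartheta+\epsilon$ and $2$. Theorem~\ref{thm:graph} is proved in Section~\ref{sec:graph}, which begins with an outline and a comparison with earlier arguments. Example~\ref{ex:sharp} shows that the values $\ell=5,3,2$ are the best that towers with constants $4+\epsilon$, $2+\epsilon$ and $2$ can guarantee.

The Elliott--Halberstam conjecture gives a tower with constant $\kappa$ for every $\kappa>2$, so it just misses part~(ii) of Theorem~\ref{thm:graph}. We end the introduction with the question that this leaves.

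\begin{question}
Does the Elliott--Halberstam conjecture imply Conjecture~\ref{conj}?
\end{question}

\section{Reduction to a statement about graphs}\label{sec:reduction}

We use the sieve weights of Maynard~\cite{Maynard} in the form given in~\cite{Polymath}. The division of the shifts into blocks, and the upper bound for pairs of primes, follow Banks, Freiberg and Maynard~\cite{BFM} and Tao and Ziegler~\cite{TZ}. Besides~\eqref{eq:prime-sum}, in which any of the shifts may play the role of $h_1$, we need one more asymptotic formula.

\begin{theorem}[{\cite[Theorem~3.6(i)]{Polymath}}]\label{thm:nonprime}
In the notation of the introduction, if $s_1+\dots+s_k<1$, then
\[
{\sum}'\,\prod_{i=1}^k\lambda_{u_i}(n+h_i)\lambda_{v_i}(n+h_i)=\Bigl(\prod_{i=1}^k\int_0^\infty u_i'v_i'+o(1)\Bigr)\frac{x}{W\beta^k}.
\]
\end{theorem}

Let $k\geq3$. A \emph{test function of level $\epsilon$} is a function on $[0,\infty)^k$ given as a finite sum
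\[
F(t_1,\dots,t_k)=\sum_j\prod_{i=1}^kf_{j,i}(t_i),
\]
where the $f_{j,i}$ are smooth and compactly supported and $\sum_iS(f_{j,i})\leq\epsilon$ for every $j$. For distinct indices $a,a'$ define
\[
I(F)=\int F^2,\qquad J_a(F)=\int\Bigl(\int F\dd t_a\Bigr)^2,\qquad L_{a,a'}(F)=\int\Bigl(\iint F\dd t_a\dd t_{a'}\Bigr)^2,
\]
where each outer integral is over the remaining variables. Put $u_{j,i}(t)=\int_t^\infty f_{j,i}$ and
\[
\Phi(n)=\sum_j\prod_{i=1}^k\lambda_{u_{j,i}}(n+h_i).
\]
Suppose that $\epsilon<1/4$ and $I(F)=1$. Expanding the square and applying Theorem~\ref{thm:nonprime} gives
\begin{equation}\label{eq:mass}
{\sum}'\,\Phi(n)^2=(1+o(1))\frac{x}{W\beta^k}.
\end{equation}
For large $x$, let $\Prob_x$ be the probability measure proportional to $\Phi^2$ on the integers $n\in[x,2x]$ with $n\equiv r\pmod W$.

\begin{lemma}\label{lem:first}
For every $a$ we have $\Prob_x(n+h_a\text{ is prime})\to J_a(F)$ as $x\to\infty$.
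\end{lemma}

\begin{proof}
If $n+h_a\geq x$ is prime, then $\lambda_{u_{j,a}}(n+h_a)=u_{j,a}(0)=\int f_{j,a}$. We make this substitution in $\Phi$, expand the square, and apply~\eqref{eq:prime-sum} to each term. This is permitted by the Bombieri--Vinogradov theorem, because $2\epsilon<1/2$. The result is
\[
{\sum}'\,\theta(n+h_a)\Phi(n)^2=(J_a(F)+o(1))\frac{x\log x}{W\beta^k}.
\]
The summands are non-negative and $\log(n+h_a)=(1+o(1))\log x$, so the claim follows from~\eqref{eq:mass}.
\end{proof}

\begin{definition}
The \emph{pair bound holds with constant $\kappa$} if there is $\epsilon\in(0,1/4)$ such that
\[
\limsup_{x\to\infty}\Prob_x(n+h_a\text{ and }n+h_{a'}\text{ are prime})\leq\kappa\,L_{a,a'}(F)
\]
for all $k\geq3$, all $h_1,\dots,h_k$ and $r$ as above, all $a\neq a'$, and all test functions $F$ of level $\epsilon$ with $I(F)=1$.
\end{definition}

\begin{lemma}\label{lem:pair}
If $\EH[\vartheta]$ holds, then the pair bound holds with every constant $\kappa>2/\vartheta$. If Hypothesis~\ref{hyp} holds, then the pair bound holds with constant $2$.
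\end{lemma}

\begin{proof}
Let $\sigma<1/2$ be positive and let $g$ be smooth with $g(0)=1$ and $S(g)\leq\sigma$. If both $n+h_a$ and $n+h_{a'}$ are prime, then $\lambda_g(n+h_{a'})=1$ and $\Phi(n)$ is equal to
\[
\Psi(n)=\sum_ju_{j,a}(0)\,u_{j,a'}(0)\prod_{i\neq a,a'}\lambda_{u_{j,i}}(n+h_i).
\]
The sum of $\Phi(n)^2$ over all such $n$ is therefore at most
\[
\frac1{\log x}\,{\sum}'\,\theta(n+h_a)\,\lambda_g(n+h_{a'})^2\,\Psi(n)^2.
\]
Expand $\Psi^2$. In each term $s_{a'}\leq2\sigma$, and the numbers $s_i$ with $i\neq a,a'$ have sum at most $2\epsilon$. Provided that~\eqref{eq:prime-sum} applies to these terms, the last display equals
\[
\Bigl(L_{a,a'}(F)\int_0^\infty (g')^2+o(1)\Bigr)\frac{x}{W\beta^k}.
\]
Smooth approximations to $\max(1-t/\sigma,0)$ bring $\int(g')^2$ arbitrarily close to $1/\sigma$. By~\eqref{eq:mass}, the limit superior in question is then at most $L_{a,a'}(F)/\sigma$.

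Under $\EH[\vartheta]$ this argument is valid when $2\sigma+2\epsilon<\vartheta$. Given $\kappa>2/\vartheta$, we take $\sigma=1/\kappa$ and $\epsilon$ small enough. Under Hypothesis~\ref{hyp} we fix $\epsilon<\min(\epsilon_0/2,1/4)$. The argument is then valid for every $\sigma<1/2$, and we let $\sigma\to1/2$.
\end{proof}

The next lemma says that, however small the level, a long enough block of shifts captures many primes on average.

\begin{lemma}\label{lem:block}
Let $\epsilon\in(0,1)$, $\eta>0$ and $K\geq3$. There are $k\geq K$, $\delta\geq K/k$, and a test function $F$ of level $\epsilon$ in $k$ variables such that
\[
I(F)=1,\qquad J_a(F)=\delta,\qquad L_{a,a'}(F)\leq(1+\eta)\delta^2\qquad\text{for all }a\neq a'.
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ with $(1-\gamma)^{-3}<1+\eta$. For a small $\xi>0$, let $g(t)=1/t$ on $[\xi,\epsilon/4]$ and $g(t)=0$ elsewhere. Put
\[
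A=\int g=\int t\,g(t)^2\dd t=\log\frac{\epsilon}{4\xi},\qquad Q=\int g^2=\frac1\xi-\frac4\epsilon,\qquad k=\Bigl\lfloor\frac{\gamma\epsilon Q}{2A}\Bigr\rfloor.
\]
Let $F_0(t_1,\dots,t_k)$ equal $\prod_ig(t_i)$ when $\sum_it_i\leq3\epsilon/4$, and $0$ otherwise.

If $t_1,\dots,t_k$ are independent random variables with density $g^2/Q$, then their sum has mean $kA/Q\leq\gamma\epsilon/2$. By Markov's inequality, the sum is at most $\epsilon/2$ with probability at least $1-\gamma$. Moreover, when $\sum_{i\neq a}t_i\leq\epsilon/2$, the cutoff in $F_0$ places no restriction on $t_a\in[\xi,\epsilon/4]$. Hence
\[
(1-\gamma)Q^k\leq I(F_0)\leq Q^k,\qquad J_a(F_0)\geq(1-\gamma)A^2Q^{k-1},\qquad L_{a,a'}(F_0)\leq A^4Q^{k-2}.
\]
Writing $\delta_0=J_a(F_0)/I(F_0)$, we obtain
\[
\delta_0\geq(1-\gamma)\frac{A^2}{Q}\qquad\text{and}\qquad\frac{L_{a,a'}(F_0)}{I(F_0)}\leq\frac{A^4}{(1-\gamma)Q^2}<(1+\eta)\delta_0^2.
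\]
As $\xi\to0$ we have $k\to\infty$ and $kA^2/Q\sim\gamma\epsilon A/2\to\infty$. Fix $\xi$ so that $k>K$ and $k\delta_0>K$.

The function $F_0$ is an $L^2$ limit of linear combinations of indicator functions of cubes that meet its support and have side less than $\epsilon/(4k)$. Replacing the indicator of each side by a smooth function supported in that side shows that $F_0$ is an $L^2$ limit of test functions of level $\epsilon$. Averaging over permutations of the variables, we may take these to be symmetric. The functionals $I$, $J_a$ and $L_{a,a'}$ are continuous on $L^2([0,1]^k)$, so a close enough approximation, normalized to have $I=1$, has the required properties.
\end{proof}

We now build the tower. Each level is sampled from the sieve whose shifts are all the vertices of the earlier levels. In this way a number that first appears as the larger summand is used as the smaller summand at every later stage.

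\begin{proposition}\label{prop:tower}
If the pair bound holds with constant $\kappa>1$, then the prime graph has a tower with constant $\kappa$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be as in the pair bound. Using Lemma~\ref{lem:block}, choose inductively test functions $F_m$ of level $2^{-m}\epsilon$ in $k_m\geq3$ variables, and numbers $\delta_m$, such that
\[
I(F_m)=1,\quad J_a(F_m)=\delta_m,\quad L_{a,a'}(F_m)\leq\Bigl(1+\frac1m\Bigr)\delta_m^2,\quad k_m\delta_m\geq m,\quad k_m\geq m\,2^{K_{m-1}},
\]
where $K_m=k_1+\dots+k_m$ and $K_0=0$. Put $\kappa_m=(1+1/m)\kappa$.

We construct sets $V_m$ of size $k_m$, and residues $r_p$ modulo the primes $p$, so that after stage $m$
\begin{equation}\label{eq:local}
p\nmid2r_p+1\quad\text{and}\quad p\nmid r_p+b+1\qquad\text{for all }p\leq K_m+1\text{ and }b\in V_1\cup\dots\cup V_m.
\end{equation}
At the first stage take $r_p=0$ for $p\leq K_1+1$, and let $V_1$ consist of $k_1$ positive multiples of the product of these primes.

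Let $m\geq2$ and put $H=V_1\cup\dots\cup V_{m-1}$. For each prime $p>K_{m-1}+1$, the conditions $p\nmid2r_p+1$ and $p\nmid r_p+b+1$ for $b\in H$ exclude at most $K_{m-1}+1$ residues. We may therefore choose $r_p$ satisfying them. Apply the sieve with the shifts $b+1$ for $b\in H$, with $r\equiv r_p\pmod p$ for all $p\mid W$, and with the test function
\[
F=F_1\otimes\dots\otimes F_{m-1},
\]
in which the variables of $F_j$ correspond to the elements of $V_j$. This function has level $\epsilon$ and $I(F)=1$. For indices belonging to $V_j$, its functionals $J$ and $L$ agree with those of $F_j$.

Define the \emph{pattern} of an integer $n$ to be the set $\{b\in H:n+b+1\text{ is prime}\}$. Along some sequence $x\to\infty$, the distribution of the pattern under $\Prob_x$ converges to a probability measure $\pi$ on the subsets of $H$. By Lemma~\ref{lem:first} and the pair bound, for distinct $b,b'\in V_j$ with $j<m$,
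\begin{equation}\label{eq:pi}
\pi(\{P:b\in P\})=\delta_j\qquad\text{and}\qquad\pi(\{P:b,b'\in P\})\leq\kappa_j\delta_j^2.
\end{equation}
Since every prime eventually divides $W$, each $P$ with $\pi(\{P\})>0$ is the pattern of arbitrarily large integers $n$ satisfying $n\equiv r_p\pmod p$ for all $p\leq K_m+1$.

Round each number $k_m\pi(\{P\})$ up or down to an integer $k(P)$, in such a way that these integers have sum $k_m$. For each $P$, take $k(P)$ distinct integers as above with pattern $P$, all larger than $\max H$, and let $V_m$ be the set of all integers taken. Keep the residues $r_p$ with $p\leq K_m+1$ and discard the others. For $b\in V_m$ and such $p$ we have $r_p+b+1\equiv2r_p+1\pmod p$, so~\eqref{eq:local} persists.

For any family of patterns, the proportion of elements of $V_m$ with pattern in that family differs from its $\pi$-measure by at most $2^{K_{m-1}}/k_m\leq1/m$. Thus~\eqref{eq:pi} gives
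\[
|\nu_m(N(b))-\delta_j|\leq\frac1m\qquad\text{and}\qquad\nu_m(N(b)\cap N(b'))\leq\kappa_j\delta_j^2+\frac1m
\]
for distinct $b,b'\in V_j$ and all $m>j$. This proves (T1) and (T2), and (T3) holds by the choice of $k_m$, $\delta_m$ and $\kappa_m$.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:graph} implies Theorem~\ref{thm:main}]
By the Bombieri--Vinogradov theorem, Lemma~\ref{lem:pair} and Proposition~\ref{prop:tower}, the prime graph has a tower with constant $\kappa$ for every $\kappa>4$. Since
\[
\Bigl(\frac34\Bigr)^3+\Bigl(\frac34\Bigr)^2=\frac{63}{64}<1,
\]
part~(i) of Theorem~\ref{thm:graph} applies with $(s,t)=(3,2)$ when $\kappa$ is close enough to $4$. This proves part~(i) of Theorem~\ref{thm:main}.

If $\EH[\vartheta]$ holds with $\vartheta>3-\sqrt5$, then there is a tower whose constant satisfies $1/\kappa>(3-\sqrt5)/2$. This means that $(1-1/\kappa)^2+(1-1/\kappa)<1$, and the choice $(s,t)=(2,1)$ proves part~(ii).

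Finally, Hypothesis~\ref{hyp} gives a tower with constant $2$, and part~(iii) follows from part~(ii) of Theorem~\ref{thm:graph}.
\end{proof}

\section{Proof of the statement about graphs (Theorem~\ref{thm:graph})}\label{sec:graph}

\subsection{Outline of the proof}

The \emph{type} of a vertex records which smaller vertices it is adjacent to. The types of the vertices in $V_m$ have a limiting distribution $\nu$ along a subsequence. We also form a limiting distribution $\rho$ for the pair of types at the two ends of an edge, with the larger end sent to infinity first.

The graph may be very sparse, and a single vertex only selects a set of types of measure $\delta_m$. Nevertheless, condition (T2) forces $\rho$ to be absolutely continuous with respect to $\nu\times\nu$. The set $D$ on which its density is positive is a \emph{dense} directed graph on the space of types, with out-degrees at least $1/\kappa$. Such a graph has many short directed cycles, and a family of $\ell$-cycles of positive measure can be converted into an $\ell$-cyclic sequence.

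If $\kappa<2$, then $D$ has measure greater than $1/2$ and so meets its own transpose. This is the principle used by Di~Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg~\cite{DGJLLM} to find sumsets in sets of density greater than $1/2$. A constant below $2$ is beyond the reach of the sieve, so the case of equality is the one that matters for the primes. In that case, if $D$ does not meet its transpose, then it is a tournament. A tournament has edges inside every set of positive measure, and we show that this produces an infinite clique.

The vertices are selected one at a time, as in~\cite{MRR} and~\cite{KMRR-BBt}. Passing to a limit of sieve measures is an idea from~\cite{TZ}, where the smaller summands are drawn from a set specified in advance. Here both ends of an edge are governed by the same measure $\nu$, and this is what allows a cycle to close.

\subsection{The limit measures}

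Fix a tower with constant $\kappa$, and write $V=\bigcup_mV_m$ and $k_m=|V_m|$. Let $X=\{0,1\}^V$, which is a compact metrizable space. For $b\in V$, consider the clopen set
\[
E_b=\{y\in X:y_b=1\}.
\]
Define $\tau\colon V\to X$ by requiring that $\tau(c)\in E_b$ if and only if $c\in N(b)$.

Choose an infinite set $M\subset\N$ along which the measures $\tau_*\nu_m$ converge in the weak* topology to a probability measure $\nu$ on $X$. By (T1) and (T2), for every $m\in\N$ and all distinct $b,b'\in V_m$,
\begin{equation}\label{eq:moments}
\nu(E_b)=\delta_m\qquad\text{and}\qquad\nu(E_b\cap E_{b'})\leq\kappa_m\delta_m^2.
\end{equation}
Let $\rho_m$ be the probability measure on $X\times X$ determined by
\[
\rho_m(Y\times Z)=\frac1{k_m\delta_m}\sum_{\substack{b\in V_m\\ \tau(b)\in Y}}\nu(E_b\cap Z).
\]
After shrinking $M$, we may assume that $\rho_m$ converges along $M$ to a probability measure $\rho$. The first marginal of $\rho_m$ is $\tau_*\nu_m$, so the first marginal of $\rho$ is $\nu$. From now on all limits in $m$ are taken along $M$.

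\begin{lemma}\label{lem:rectangle}
If $Y\subset X$ is clopen and $Z\subset X$ is Borel, then
\[
\limsup_m\rho_m(Y\times Z)\leq\sqrt\kappa\,\nu(Y)\,\nu(Z)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\alpha_m=\nu_m(\tau^{-1}Y)$, so that $\alpha_m\to\nu(Y)$. We have $\rho_m(Y\times Z)=\int_Zf_m\dd\nu$, where
\[
f_m=\frac1{k_m\delta_m}\sum_{\substack{b\in V_m\\ \tau(b)\in Y}}\one_{E_b}.
\]
Expanding the square and using~\eqref{eq:moments} for the off-diagonal and diagonal terms gives
\[
\int f_m^2\dd\nu\leq\kappa_m\alpha_m^2+\frac{\alpha_m}{k_m\delta_m}.
\]
By (T3), the right side has limit superior at most $\kappa\,\nu(Y)^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The directed graph on types}

For $R\subset X\times X$ and $y\in X$, write $R_y=\{z\in X:(y,z)\in R\}$.

\begin{proposition}\label{prop:D}
There is a Borel set $D\subset X\times X$ with the following properties.
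\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $\nu$-almost every $y\in X$ we have $\nu(D_y)\geq1/\kappa$.
\item Suppose that $Y$ is clopen, $Z$ is Borel, and $(\nu\times\nu)(D\cap(Y\times Z))>0$. Then there are arbitrarily large $b\in V$ with $\tau(b)\in Y$ and $\nu(E_b\cap Z)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that every Borel set $R\subset X\times X$ satisfies
\begin{equation}\label{eq:domination}
\rho(R)\leq\sqrt\kappa\int_X\nu(R_y)^{1/2}\dd\nu(y).
\end{equation}
A clopen set $R$ is a finite union $\bigcup_iY_i\times Z_i$ in which the $Y_i$ form a clopen partition of $X$ and the $Z_i$ are clopen. Since $\rho_m(Y_i\times Z_i)\to\rho(Y_i\times Z_i)$, in this case~\eqref{eq:domination} follows from Lemma~\ref{lem:rectangle}. A Borel set $R$ can be approximated by clopen sets $R'$ with respect to the measure $\rho+\nu\times\nu$. As
\[
\int_X\bigl|\nu(R_y)^{1/2}-\nu(R'_y)^{1/2}\bigr|\dd\nu(y)\leq(\nu\times\nu)(R\triangle R')^{1/2},
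\]
both sides of~\eqref{eq:domination} pass to the limit.

In particular, $\rho$ is absolutely continuous with respect to $\nu\times\nu$. Let $D$ be the set where a Borel version of its density is positive. For any Borel set $Y\subset X$, applying~\eqref{eq:domination} to $D\cap(Y\times X)$ gives
\[
\nu(Y)=\rho(Y\times X)=\rho(D\cap(Y\times X))\leq\sqrt\kappa\int_Y\nu(D_y)^{1/2}\dd\nu(y).
\]
Since $Y$ is arbitrary, this proves~(i).

Now let $Y$ and $Z$ be as in~(ii). The definition of $D$ gives $\rho(Y\times Z)>0$. For any clopen $Z'$ we have $\rho_m(Y\times Z')\to\rho(Y\times Z')$. By Lemma~\ref{lem:rectangle} and~\eqref{eq:domination} applied to $Y\times(Z\triangle Z')$, it follows that
\[
\limsup_m|\rho_m(Y\times Z)-\rho(Y\times Z)|\leq2\sqrt\kappa\,\nu(Z\triangle Z')^{1/2}.
\]
The right side can be made arbitrarily small, so $\rho_m(Y\times Z)>0$ for all large $m\in M$. By the definition of $\rho_m$, each such $V_m$ contains a vertex $b$ with the required properties.
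\end{proof}

For $\ell\geq2$, index the coordinates of $X^\ell$ by $\Z/\ell\Z$ and let
\[
\Gamma_\ell=\{(y_a)\in X^\ell:(y_a,y_{a+1})\in D\text{ for all }a\in\Z/\ell\Z\}.
\]
The next two lemmas carry information about $D$ back to the original graph.

\begin{lemma}\label{lem:cycle}
If $\ell\geq2$ and $\nu^\ell(\Gamma_\ell)>0$, then the graph contains an $\ell$-cyclic sequence.
\end{lemma}

\begin{proof}
We choose $b_1<b_2<\cdots$ in $V$ inductively. Once $b_1,\dots,b_n$ are chosen, let $Y_a$ be the intersection of the sets $E_{b_i}$ over those $i\leq n$ with $i+1\equiv a\pmod\ell$, an empty intersection being $X$. We maintain the property that
\[
\Gamma=\Gamma_\ell\cap\prod_{a\in\Z/\ell\Z}Y_a
\]
has positive $\nu^\ell$-measure. For $n=0$ this is the hypothesis.

Let $a\equiv n+1\pmod\ell$. For $z\in X$, let $\phi(z)$ be the $\nu^{\ell-1}$-measure of the slice of $\Gamma$ on which $y_{a+1}=z$, and put $Z=\{z:\phi(z)>0\}$. By Fubini's theorem, almost every point of $\Gamma$ has $y_{a+1}\in Z$, and hence has $(y_a,y_{a+1})\in D\cap(Y_a\times Z)$. So this last set has positive measure.

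Proposition~\ref{prop:D}(ii) now provides $b_{n+1}\in V$, larger than all earlier choices, with $\tau(b_{n+1})\in Y_a$ and $\nu(E_{b_{n+1}}\cap Z)>0$. The first property says that $b_{n+1}$ is adjacent to every $b_i$ with $i\leq n$ and $(n+1)-i\equiv1\pmod\ell$. Adding $b_{n+1}$ replaces $Y_{a+1}$ by $Y_{a+1}\cap E_{b_{n+1}}$ and leaves the other sets unchanged. The new set $\Gamma$ has measure $\int_{E_{b_{n+1}}}\phi\dd\nu$, which is positive by the second property.
\end{proof}

\begin{lemma}\label{lem:clique}
Suppose that $(\nu\times\nu)(D\cap(Y\times Y))>0$ for every clopen set $Y$ with $\nu(Y)>0$. Then the graph contains an infinite clique.
\end{lemma}

\begin{proof}
Suppose that $b_1<\dots<b_n$ are pairwise adjacent and that $Y=E_{b_1}\cap\dots\cap E_{b_n}$ has positive measure, where $Y=X$ if $n=0$. Proposition~\ref{prop:D}(ii) with $Z=Y$ gives a larger vertex $b_{n+1}$ with $\tau(b_{n+1})\in Y$ and $\nu(Y\cap E_{b_{n+1}})>0$. This vertex is adjacent to $b_1,\dots,b_n$, and the induction continues.
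\end{proof}

\subsection{Short directed cycles}

The following lemma is a weak form of the Caccetta--H\"aggkvist conjecture. The case $(s,t)=(2,1)$ is due to Caccetta and H\"aggkvist~\cite{CH}, and the same argument gives the general case.

\begin{lemma}\label{lem:CH}
Let $s,t\in\N$ and $\alpha\in(0,1)$ satisfy $(1-\alpha)^s+(1-\alpha)^t<1$. Every loopless directed graph on $n\geq1$ vertices with all out-degrees at least $\alpha n$ has a directed cycle of length between $2$ and $s+t$.
\end{lemma}

\begin{proof}
Take a counterexample with $n$ minimal. It has no closed directed walk of positive length at most $s+t$. Let $R_j(v)$ be the set of endpoints of directed walks from $v$ of length between $1$ and $j$. For $j\leq s+t$ this set is non-empty and omits $v$. By minimality, it contains a vertex with fewer than $\alpha|R_j(v)|$ out-neighbors in $R_j(v)$. All out-neighbors of that vertex lie in $R_{j+1}(v)$, so
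\[
|R_{j+1}(v)|\geq(1-\alpha)|R_j(v)|+\alpha n.
\]
Since $|R_1(v)|\geq\alpha n$, induction gives $|R_j(v)|\geq(1-(1-\alpha)^j)n$ for every $v$ and every $j\leq s+t$.

By double counting, there is a vertex $v$ for which the set $\{u:v\in R_t(u)\}$ has at least $(1-(1-\alpha)^t)n$ elements. This set is disjoint from $R_s(v)$, because a common element would lie on a closed walk of length at most $s+t$. Adding the two sizes gives $(1-\alpha)^s+(1-\alpha)^t\geq1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For part~(i), choose $\alpha\in(0,1/\kappa)$ with $(1-\alpha)^s+(1-\alpha)^t<1$. Sample $y_1,\dots,y_n\in X$ independently according to $\nu$, and for $i\neq j$ draw an arc from $i$ to $j$ when $(y_i,y_j)\in D$. Conditionally on $y_i$, the out-degree of $i$ is binomial with parameters $n-1$ and $\nu(D_{y_i})$. By Proposition~\ref{prop:D}(i), the second parameter is almost surely at least $1/\kappa$. Hoeffding's inequality and a union bound show that, for large $n$, all out-degrees are at least $\alpha n$ with positive probability.

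On this event, Lemma~\ref{lem:CH} gives a directed cycle of length between $2$ and $s+t$. Any given $\ell$ distinct indices form a cycle, in a given order, with probability $\nu^\ell(\Gamma_\ell)$. Hence $\nu^\ell(\Gamma_\ell)>0$ for some $2\leq\ell\leq s+t$, and Lemma~\ref{lem:cycle} applies.

For part~(ii), let $D^*=\{(z,y):(y,z)\in D\}$. Since $\kappa\leq2$, Proposition~\ref{prop:D}(i) shows that both $D$ and $D^*$ have $(\nu\times\nu)$-measure at least $1/2$. If $\Gamma_2=D\cap D^*$ has positive measure, then we are done by Lemma~\ref{lem:cycle}. Otherwise $D\cup D^*$ has full measure, so by symmetry
\[
(\nu\times\nu)(D\cap(Y\times Y))=\tfrac12\nu(Y)^2
\]
for every Borel set $Y$. Lemma~\ref{lem:clique} then gives an infinite clique, whose increasing enumeration is a $2$-cyclic sequence.
\end{proof}

Finally, we show that the lengths in Theorem~\ref{thm:main} cannot be reduced using only the tower constants obtained in Section~\ref{sec:reduction}.

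\begin{example}\label{ex:sharp}
Let $g,d\in\N$ and put $q=gd+1$. Join $b<c$ when $c-b$ is congruent modulo $q$ to one of $1,\dots,d$. Consecutive intervals $V_m$ of length $mq$ form a tower with $\delta_m=d/q$ and with constant $q/d=g+1/d$.

This graph has no $\ell$-cyclic sequence with $\ell\leq g$. Indeed, given such a sequence, choose for each $a\in\Z/\ell\Z$ a residue $t_a$ modulo $q$ that is taken by infinitely many $b_i$ with $i\equiv a\pmod\ell$. Each difference $t_{a+1}-t_a$ is then congruent to one of $1,\dots,d$. These $\ell$ differences have sum zero, so $q$ divides an integer between $1$ and $gd$, which is impossible.

Taking $g=4$ and $d$ large shows that no constant above $4$ forces $\ell\leq4$. Taking $g=2$ shows that no constant above $2$ forces $\ell\leq2$, so the threshold in Theorem~\ref{thm:graph}(ii) is exact. Taking $g=d=1$ shows that the constant $2$ does not force $\ell=1$.
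\end{example}

\end{document}
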